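\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Homotopy groups and equivariant minimal immersions]{On the homotopy groups of the moduli space of equivariant minimal surfaces in rank one symmetric spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\HH}{\mathbb{HH}}
\newcommand{\OH}{\mathbb{OH}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caX}{\mathcal{X}}
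\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The differential of an equivariant minimal surface in a symmetric space $N$ is a formal immersion of a closed surface. For $N=\CH^2$, McIntosh's description of the connected components of the moduli space says that the resulting map to the space of formal immersions is injective on $\pi_0$. This article shows that for every $N$ of rank one and dimension at least five the map is an isomorphism on homotopy groups in an explicit range, which grows linearly with the genus (for fixed Toledo invariant). Singular points of the moduli space are included. The range is optimal for $\RH^n$, for $\HH^n$ with $n\geq 3$, and for $\CH^n$ when the Toledo invariant is an even integer. For $\CH^2$ the corresponding statement is proved in homology, and the components which contain holomorphic immersions are described through dimension $2g-2$.
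\end{abstract}

\maketitle

\section{Introduction.}

Fix a closed oriented surface $\Sigma$ of genus $g\geq2$ and a noncompact symmetric space $N=G/H$ of rank one, where $G$ is the connected isometry group. Following Loftin and McIntosh \cite{LofM18}, let $\caM=\caM(\Sigma,N)$ be the space of classes $[f,c,\rho]$ in which $c$ is a Fuchsian representation of $\pi_1\Sigma$, $\rho:\pi_1\Sigma\to G$ is irreducible, and $f:\caD\to N$ is a conformal minimal immersion of the Poincar\'e disc, equivariant for $c$ and $\rho$. It is topologised as a subset of the product of Teichm\"uller space $\caT_g$ with the character variety of $G$.

McIntosh \cite{McI} proved that $\caM(\Sigma,\RH^n)$ is smooth, that $\caM(\Sigma,\CH^n)$ is smooth away from the $\pm$-holomorphic immersions, and that the connected components of $\caM(\Sigma,\CH^2)$ are distinguished by the Toledo invariant $\tau$ and the Euler number of the normal bundle. His work builds on the parametrisations for $\CH^2$, $\RH^3$ and $\RH^4$ in \cite{LofM19,LofM18}. Since then Webb \cite{Web} has classified the Hodge bundles which occur for $\CH^n$, and Biswas, Guin and Kumar \cite{BisGK} have studied the projection to the character variety for $\CH^2$. Our aim is to pass from connected components to the higher homotopy groups, and from $\CH^2$ to the other spaces of rank one.

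Both of McIntosh's invariants depend only on the homotopy class of $df$. Let us call a principal $H$-bundle over $\Sigma$, together with an injective bundle map from $T\Sigma$ to the associated bundle with fibre $T_oN$, a \emph{formal immersion}. Let $\caI=\caI(\Sigma,N)$ be the classifying space of formal immersions, i.e., their homotopy quotient by gauge transformations. This is a purely topological object. For instance $\caI(\Sigma,\RH^n)\simeq\Map(\Sigma,BSO(n-2))$, because in that case a formal immersion is determined by its normal bundle. Taking the differential gives a map
\[
\Theta:\caM(\Sigma,N)\to\caI(\Sigma,N),
\]
and \cite[Thm 1.2]{McI} amounts to saying that $\Theta$ is injective on $\pi_0$ for $\CH^2$. Recall that a map is $k$-connected when it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$, for all base points. Throughout we write $\gamma=g-1$.

\begin{thm}\label{thm:main}
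Let $N$ have rank one and real dimension at least five. When $N=\CH^n$, restrict $\caM$ and $\caI$ to a fixed Toledo invariant $\tau\in\frac{2}{n+1}\Z$ with $|\tau|<2\gamma$. Then $\Theta$ is $(2\kappa-1)$-connected, where
\[
\begin{array}{l|l}
N&\kappa\\ \hline
\CH^n,\ n\geq3&\min\bigl\{(n-2)\lceil 2\gamma-|\tau|\rceil,\ \lceil n\gamma-|\tau|\rceil\bigr\}\\
\RH^n,\ n\geq7&(n-1)\gamma\\
\RH^5,\ \RH^6,\ \text{and }\HH^n\text{ for }n\geq3&3\gamma\\
\HH^2&2\gamma\\
\OH^2&8\gamma
\end{array}
\]
The map $\Theta$ is not $2\kappa$-connected for $\RH^n$, for $\HH^n$ with $n\geq3$, or for $\CH^n$ with $\tau\in2\Z$.
\end{thm}

The inequality $|\tau|<2\gamma$ holds for every irreducible representation, so no part of $\caM$ is left out. We do not determine the optimal range for $\HH^2$, for $\OH^2$, or for the remaining values of $\tau$. The first few degrees give the following.

\begin{cor}\label{cor:pi1}
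For $N$ as above $\pi_0\caM\simeq\pi_1G$. Every component has fundamental group $H^1(\Sigma,\pi_1G)$, except possibly for $\CH^3$ with $|\tau|\geq 2g-3$. For $n\geq7$ the normal bundle identifies the homotopy and homology groups of $\caM(\Sigma,\RH^n)$ with those of $\Map(\Sigma,BSO(n-2))$ in degrees less than $2(n-1)(g-1)-1$.
\end{cor}

Now consider $\CH^2$. In the notation of \cite{McI}, let $\caV(d_1,d_2)$ consist of the immersions with $d_1$ anti-complex and $d_2$ complex points, and let $\caW_\tau$ consist of the holomorphic immersions with Toledo invariant $\tau>0$. Up to complex conjugation the components of $\caM$ are $\caV(0,0)$, which is contractible, the spaces $\caV(d_1,d_2)$ with $0<d_1\leq d_2$, and the spaces $\caV(0,d)\cup\caW_{2d/3}$ with $0<d<3\gamma$.

\begin{thm}\label{thm:CH2}
Let $N=\CH^2$.
\begin{enumerate}
\item The map $\Theta$ from a component $\caV(d_1,d_2)$ to the corresponding component of $\caI$ is bijective on integral homology in degrees less than $\min(d_1,d_2)$, and surjective in that degree.
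\item For $0<d<3\gamma$ the normal bundle defines a $(2g-1)$-connected map from $\caV(0,d)\cup\caW_{2d/3}$ to a component of $\Map(\Sigma,BU(1))$, that is, to $(S^1)^{2g}\times\CP^\infty$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is proved using Higgs bundles, in three steps. In \S3 we ignore stability and show that the Higgs fields which are generically regular nilpotent satisfy an h-principle in all degrees. In \S4 we estimate the codimension of the points which do not come from irreducible representations. In \S5 we put back the immersions whose Higgs field is nowhere regular, such as the holomorphic curves in $\CH^n$. The moduli space can be singular along these, and for $\CH^3$ they can form a divisor, so general position is not enough there.

Several of the ideas come from elsewhere. The model for the statement is Segal's theorem on rational functions \cite{Seg}. For open Riemann surfaces in $\R^n$ a parametric h-principle for minimal immersions is due to Forstneri\v c and L\'arusson \cite{ForL}. Localising a holomorphic map at the points where it leaves an open orbit goes back to Segal and Gravesen \cite{Gra}. The removal of unstable strata follows \cite{AtiB,DasU}; see \cite{BraGG} for character varieties. The cutting arguments in \S3 and \S7 are borrowed from embedding calculus \cite{GooW}. Theorem \ref{thm:CH2}(1) reduces to a form of Segal's theorem on pairs of disjoint divisors (see also Kallel \cite{Kal}), and we include a proof for closed surfaces with the stated range.

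\section{Definitions.}

We call $\rho$ \emph{irreducible} when it is reductive and commutes with no non-trivial isometry of $N$ (no non-trivial holomorphic isometry, for $\CH^n$). For $\RH^n$ and $\CH^n$ this says that $f$ is linearly full, as in \cite{LofM18,McI}.

Let $\fg=\fh\oplus\fm$ be the \emph{complexified} Cartan decomposition and $q$ the Killing form on $\fm$. A Higgs bundle over $\Sigma_c$ is a holomorphic principal $H^\C$-bundle $E$ with a section $\Phi\in H^0(E(\fm)\otimes K)$. When $E$, or a reduction of it, is understood we use one symbol for a module and its associated bundle. The null cone
\[
Q=\{v\in\fm: v\neq0,\ q(v)=0\}
\]
is homogeneous under $SO(\fm)$. It has the homotopy type of the Stiefel manifold of $2$-frames in $T_oN$, so it is $(\dim N-3)$-connected. Nonabelian Hodge theory \cite{Cor,GarGM}, in families over $\caT_g$ \cite[Thm 7.5]{AleC}, identifies $\caM$ with the space of polystable $(c,E,\Phi)$ for which $\Phi$ takes values in $Q$ and $\rho$ is irreducible; see \cite[\S2]{McI}. Such Higgs bundles are stable and have no automorphisms.

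Until \S7 we assume $\dim N\geq5$. The group $H^\C$ has an open orbit in $Q$, whose complement $Q'$ is a closed submanifold of codimension at least two (see \cite{Igu} for the last row):
\[
\begin{array}{l|l|l|l|l}
N&H^\C&\fm&Q'&\text{codimension}\\ \hline
\RH^n&SO_n&\C^n&\emptyset&\\
\CH^n&GL_n&\C^n\oplus(\C^n)^*&\text{one component is zero}&n-1\\
\HH^n&(Sp_{2n}\times Sp_2)/\pm1&\C^{2n}\otimes\C^2&\text{rank one tensors}&2n-2\\
\OH^2&\mathit{Spin}_9&\C^{16}&\text{pure spinors}&4
\end{array}
\]
Write $\caM=\caV\cup\caW$, where $\caW$ is the closed subset on which $\Phi$ takes all its values in $Q'$ and $\caV$ is its complement.

For $\CH^n$ the Higgs bundle is a rank $n$ bundle $V$ with maps $\Phi_1:K^{-1}\to V$ and $\Phi_2:V\to K$, and $q(\Phi)=0$ means $\Phi_2\Phi_1=0$. Thus $\caW$ consists of the $\pm$-holomorphic immersions. We set $\mu=\deg V/(n+1)=-\tau/2$, so that $|\mu|<\gamma$. Stability means that every proper non-zero $\Phi$-invariant subbundle of $V\oplus1$ of the form $U$ or $U\oplus1$ has slope less than $\mu$.

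Fix a smooth family of complex structures on $\Sigma$ parametrised by $c\in\caT_g$, and a smooth principal $H$-bundle with complex gauge group $\caG$. Let $\caF$ be the space of pairs $(c,\Phi)$ in which $\Phi$ is a \emph{smooth} $(1,0)$-form with values in $Q$. Taking real parts identifies $\caF$, up to homotopy, with the space of formal immersions in this bundle. So $\caI$ is the disjoint union, over topological types, of the homotopy quotients of $\caF$ by $\caG$. Define
\[
\caX=\{(c,A,\Phi): (c,\Phi)\in\caF,\ \bar\partial_A\Phi=0,\ \Phi\text{ does not lie everywhere in }Q'\},
\]
where $A$ is an $H$-connexion, and let $\fX$ be the disjoint union of the quotient stacks $[\caX/\caG]$. Then $\caV$ is a Zariski open subset of $\fX$, and $\Theta$ is induced by forgetting $A$.

By the homotopy type of a quotient stack we mean that of the homotopy quotient. Its dimension is that of a Kuranishi family less that of the automorphism group. Deformations of a bundle with a section are governed by the hypercohomology of a two term complex \cite{BisR}, and the obstruction space is $H^1$ of its cokernel. For $\fX$ the complex is
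\[
\ad\Phi:\fh\to\Phi^\perp\otimes K,
\]
where $\Phi^\perp\subset\fm$ has corank one and degree $-2\gamma$. This map is generically onto, so there are no obstructions. Riemann--Roch gives the following extension of \cite[Thm 1.1]{McI}.

\begin{lem}\label{lem:smooth}
$\fX$ is smooth over $\caT_g$, with fibres of dimension $(\dim G-3)\gamma$.
\end{lem}

Locally $\caX$ is the product of a Kuranishi family with a piece of $\caG$, so general position and the Thom isomorphism apply as in \cite{AtiB,DasU}. We use them in this form.

\begin{lem}\label{lem:gp}
Let $Z$ be a closed analytic substack, of complex codimension $k$, in a smooth stack $Y$ of this kind. Then $Y\setminus Z\to Y$ is $(2k-1)$-connected and $H^{2k}(Y,Y\setminus Z;\Z)\neq0$.
\end{lem}

Indeed, the last group is $H^0$ of the smooth part of $Z$ of top dimension.

\section{An h-principle without stability.}

\begin{prop}\label{prop:h}
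The map $\caX\to\caF$ is a weak homotopy equivalence, and hence so is $\fX\to\caI$.
\end{prop}

The proof reduces to a statement about the closed unit disc $\bar\caD$. For compact $C\subset S^1$ let $\caS(C)$ be the space of smooth maps $\bar\caD\to Q$ which send $C$ into $Q\setminus Q'$. Let $\caO(C)\subset\caS(C)$ consist of those which are holomorphic on $\caD$.

We need the parametric Oka principle \cite[Thm 5.4.4, Prop 5.6.1]{For} in the following case. Let $C$ be a compact subset with connected complement in an open disc $\caD'$. Let $f_t$ be a family of continuous maps from $\caD'$ to a complex homogeneous manifold, parametrised by a closed ball $B$, holomorphic on a fixed neighbourhood of $C$, and holomorphic on $\caD'$ for $t\in\partial B$. Then $f_t$ can be deformed to a family of holomorphic maps, by a homotopy which is fixed for $t\in\partial B$ and arbitrarily small on $C$.

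\begin{lem}\label{lem:disc}
The inclusion $\caO(S^1)\to\caS(S^1)$ is a weak equivalence.
\end{lem}

\begin{proof}
We first prove the corresponding statement when $C$ is a finite union of disjoint proper closed arcs. Replacing smooth by continuous maps does not change the weak homotopy type of $\caS(C)$. Take a family $f_t\in\caS(C)$, $t\in B$, holomorphic for $t\in\partial B$. After a small dilation it is defined on a larger open disc $\caD'$. Enclose the arcs in disjoint open topological discs which every $f_t$ maps into $Q\setminus Q'$. On each of these, both the holomorphic and the continuous maps to $Q\setminus Q'$ deformation retract to the constants. So there $f_t$ can be deformed, relative to $\partial B$, to a holomorphic family. Cutting off the homotopy parameter makes $f_t$ holomorphic near $C$, and the Oka principle then deforms it into $\caO(C)$.

Next we note a consequence of general position. Let $\mathfrak a$ be the Lie algebra of a complex group acting transitively on $Q$. Near a point $f$ either of our spaces is parametrised by $u\mapsto\exp(u)f$, where $u$ is a small section of a complement to the isotropy subalgebras along $f$, so families can be made smooth in their parameters. We can then perturb by $\exp(p(z))$, with $p$ an $\mathfrak a$-valued polynomial, and this varies the values at any $k$ distinct points submersively. Since $Q'$ has real codimension at least four, Sard's theorem shows that in a generic family of dimension less than $3k$ no member meets $Q'$ on each of $k$ given disjoint arcs. In the same way $\caO(S^1)\to\caO(\emptyset)\simeq Q$ and $\caS(S^1)\to\caS(\emptyset)\simeq Q$ are $2$-connected. So both spaces are simply connected, and it is enough to compare their homology.

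Remove from $S^1$ open arcs $J_1,\ldots,J_k$ with disjoint closures, leaving $C_0$. Set $\caO'=\bigcup_i\caO(C_0\cup J_i)$ and $\caS'=\bigcup_i\caS(C_0\cup J_i)$. By general position $\caO'\to\caO(C_0)$ and $\caS'\to\caS(C_0)$ are $(3k-1)$-connected, so the first paragraph gives $H_j(\caS',\caO')=0$ for $j\leq3k-2$. The first paragraph also applies to every intersection of fewer than $k$ sets of these covers. Therefore Mayer--Vietoris gives
\[
H_j(\caS(S^1),\caO(S^1))\simeq H_{j+k-1}(\caS',\caO')=0\quad\text{for }j\leq2k-1.
\]
As $k$ is arbitrary the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $\Delta\subset\Sigma$ range over finite disjoint unions of smooth closed discs. Let $\caF_\Delta\subset\caF$ be the open set on which $\Phi^{-1}(Q')$ lies in the interior of $\Delta$, and let $\caX_\Delta$ be its preimage. The sets $\caX_\Delta$ cover $\caX$. The inclusion $\bigcup\caF_\Delta\to\caF$ is a weak equivalence, because by transversality each member of a generic $j$-dimensional family meets $Q'$ in at most $j/2$ points.

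Since $\Sigma$ is not a sphere, each component of the intersection of two open discs in $\Sigma$ is an open disc. Hence $\caF_\Delta\cap\caF_{\Delta'}$ is a union of sets $\caF_{\Delta''}$. For an open cover with this property, a map which is a weak equivalence over each member is a weak equivalence \cite[Thm 6]{McC}. So it suffices to treat $\caX_\Delta\to\caF_\Delta$.

Let $\caF^{\mathrm{loc}}$ be the space of $(c,\Phi)$ with $\Phi$ defined only over $\Delta$ and avoiding $Q'$ on $\partial\Delta$. Let $\caX^{\mathrm{loc}}$ be the space of these together with a connexion $A$ over $\Delta$ for which $\bar\partial_A\Phi=0$. We claim that
\begin{equation}\label{eq:restrict}
\caX_\Delta\to\caF_\Delta\times_{\caF^{\mathrm{loc}}}\caX^{\mathrm{loc}}
\end{equation}
is a homotopy equivalence. Its fibres are convex, so we need only a continuous section. Extend $A$ to $\Sigma$ by a continuous extension operator. The error $\bar\partial_A\Phi$ is tangent to $Q$ and vanishes on $\Delta$. Outside the interior of $\Delta$ the map $\ad\Phi$ is onto the tangent space of $Q$, and its right inverse of least norm gives a correction to $A$ which removes the error. This proves the claim.

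Restriction $\caF_\Delta\to\caF^{\mathrm{loc}}$ is a Serre fibration, so it remains to show that $\caX^{\mathrm{loc}}\to\caF^{\mathrm{loc}}$ is a weak equivalence. We may multiply the target by the contractible space of connexions over $\Delta$. Given $(c,A)$, each disc of $\Delta$ has a conformal identification with $\bar\caD$ and a holomorphic trivialisation of the bundle, both smooth up to the boundary (see \cite{Don} for the latter). Locally in $(c,A)$ these can be chosen continuously. Our map is then a map of fibre bundles over the space of $(c,A)$, and on each fibre it is a product of copies of the inclusion in Lemma \ref{lem:disc}.
\end{proof}

\begin{rem}\label{rem:pairs}
We used only that $Q$ is a simply connected homogeneous cone, and that the complement of the open orbit is a submanifold of codimension at least two. So the proof applies equally to $GL_r$ acting on $Q=\C^r$ with $Q'=\{0\}$, for $r\geq2$. Here $\caF$ is contractible. Thus forgetting the section is a weak equivalence from the stack of rank $r$ bundles with a non-zero holomorphic section to the stack of rank $r$ bundles.
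\end{rem}

\section{The complement of $\caV$ in $\fX$.}

\begin{prop}\label{prop:codim}
The complement of $\caV$ in $\fX$ has codimension at least $\kappa$.
\end{prop}

It suffices to prove this for fixed $c$. First suppose $(E,\Phi)$ is stable but $\rho$ commutes with an isometry $x\neq1$, necessarily of finite order. The part of $H^1(\Sigma,\operatorname{Ad}\rho)$ on which $x$ acts non-trivially has real dimension $2\gamma\dim(\fg/\fg^x)$, and it is tangent to $\fX$ because $q(\Phi)$ is invariant. So such points have codimension $\gamma\dim(\fg/\fg^x)$. For $\RH^n$ we have $\dim(\fg/\fg^x)\geq n$. In the other cases $x\in G$ and the roots which are non-trivial on $x$ span the dual of a Cartan subalgebra, so $\dim(\fg/\fg^x)\geq2\operatorname{rank}\fg$. In every case the codimension is at least $\kappa$.

The points which are not stable will be covered by countably many families of the following kind. Let $P\subset H^\C$ be a parabolic subgroup, with Lie algebra $\fp$, and let $R\subset\fm$ be a $P$-submodule. The stack of $P$-bundles with a section $\Phi$ of $R\otimes K$ has local dimension at most $\chi(R\otimes K)-\chi(\fp)+h$, where $h$ is the dimension of $H^1$ of the cokernel of $\ad\Phi:\fp\to R\otimes K$. By Lemma \ref{lem:smooth} the points of $\fX$ which it produces have codimension at least
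\begin{equation}\label{eq:count}
\bigl(\dim\fh/\fp+\dim\fm/R-3\bigr)\gamma+\deg\fp-\deg R-h.
\end{equation}
When $\Phi$ lies generically in an open $P$-orbit of $R$ we have $h=0$, and the stack is smooth of exactly the stated dimension.

\begin{lem}\label{lem:CH}
Proposition \ref{prop:codim} holds for $\CH^n$.
\end{lem}

\begin{proof}
Duality exchanges the two kinds of invariant subbundle and changes the sign of $\mu$. Allowing either sign, we may assume there is a subbundle $U\subset\ker\Phi_2$ of rank $k\geq1$ and degree $u\geq k\mu$.

Suppose first that $\Phi_1$ takes values in $U$. Take $P$ to be the stabiliser of $U$ and $R=U\oplus(V/U)^*$. Neither $\Phi_j$ is zero, so $h=0$ and \eqref{eq:count} equals
\begin{equation}\label{eq:A}
a(k,u)=\bigl(k(n-k)+n-3\bigr)\gamma+(n-2)u-(k-1)\deg V.
\end{equation}
Both $a(1,u)=(n-2)(2\gamma+u)$ and $a(n-1,u)=(n-2)(2\gamma+u-\deg V)$ are at least $(n-2)\lceil2\gamma-|\tau|\rceil$. For $2\leq k\leq n-2$ we have
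\[
a(k,u)\geq\bigl(k(n-k)+n-3\bigr)\gamma+(n+1-3k)\mu\geq(3n-7)\gamma-(2n-7)|\mu|\geq n\gamma,
\]
where the second inequality holds at $k=2$ and $k=n-2$, hence in between by concavity.

Otherwise $U$ and $\Phi_1$ generate a subbundle $U'\subset\ker\Phi_2$ of rank $k+1\leq n-1$, and $\ell=\deg(U'/U)\geq-2\gamma$. Take $P$ to be the stabiliser of the flag $U\subset U'$ and $R=U'\oplus(V/U')^*$. Again $h=0$, and \eqref{eq:count} equals $a(k+1,u+\ell)+k\gamma+u-k\ell$. The coefficient of $\ell$ is $n-2-k\geq0$, so this is at least
\begin{equation}\label{eq:B}
k(n+1-k)\gamma+(n-1)u-k\deg V\geq k\bigl((n+1-k)\gamma-2\mu\bigr)\geq n\gamma-|\tau|.
\end{equation}
The last step uses $k(n+1-k)-n=(k-1)(n-k)\geq2(k-1)$.
\end{proof}

\begin{lem}\label{lem:RH}
Proposition \ref{prop:codim} holds for $\RH^n$.
\end{lem}

\begin{proof}
Stability fails exactly when $\Phi^\perp$ has an isotropic subbundle $U$ of rank $k\geq1$ and degree $u\geq0$ \cite{ApaG}. Choose $U$ of maximal degree. If $\Phi$ takes values in $U$ then $k\geq2$, since $\Phi$ spans a copy of $K^{-1}$. For the stabiliser of $U$ and $R=U$, \eqref{eq:count} equals
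\[
b(k)\gamma+(n-k-2)u,\qquad b(k)=k(n-2k)+\tfrac12k(k-1)+n-k-3.
\]
The function $b$ is concave and $b(2)=3n-12$. Also $b(k)=\frac12k(k+1)-3$ if $n=2k$, while $b(k)=\frac12k(k+3)-2$ if $n=2k+1$. So on $2\leq k\leq n/2$ we have $b\geq3$ for $n=5,6$ and $b\geq n-1$ for $n\geq7$.

Otherwise $U$ and $\Phi$ generate an isotropic subbundle $U'$, and $\ell=\deg(U'/U)$ lies in $[-2\gamma,0]$. For the stabiliser of the flag and $R=U'$, \eqref{eq:count} equals
\[
(b(k+1)+k)\gamma+(n-k-2)u+(n-2k-3)\ell.
\]
If $n=2k+2$ this is at least $b(k+1)\gamma$. If $n\geq2k+3$ it is at least
\begin{equation}\label{eq:RB}
\bigl(k(n+1-2k)+\tfrac12k(k-1)\bigr)\gamma\geq(n-1)\gamma.
\end{equation}
In all these cases $\Phi$ lies generically in the open $P$-orbit of $R$, so $h=0$.
\end{proof}

\begin{lem}\label{lem:HO}
Proposition \ref{prop:codim} holds for $\HH^n$ and $\OH^2$.
\end{lem}

\begin{proof}
Here $\fh$ contains a Cartan subalgebra of $\fg$. If $(E,\Phi)$ is not stable, take its Harder--Narasimhan reduction and refine it by a Jordan--H\"older reduction \cite{DeyP,BisW,GarGM}. (The former is canonical, so it respects the Cartan involution.) This gives a real element $s\neq0$ of the Cartan subalgebra, which we take dominant for $\fh$, with the following properties. Let the subscripts $0$ and $+$ denote the kernel and the sum of the positive eigenspaces of $\ad s$. Then $E$ reduces to $\fp=\fh_0\oplus\fh_+$ and $\Phi$ takes values in $\fm_0\oplus\fm_+$. The graded Higgs bundle $(E_0,\Phi_0)$ is polystable, so it solves Hitchin's equations with a term $s_0$ in the centre of $\fg_0$. Every root which is non-negative on $s$ is non-negative on $s_0$.

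Let $\psi$ be the sum of the roots in $\fh_+$ less the sum of those in $\fm_+$. By Chern--Weil theory
\[
D:=\deg\fh_+-\deg\fm_+=\psi(s_0)+\psi(z).
\]
Here $z=0$ unless $\Phi_0\neq0$ and the noncompact simple factor of the real form of $\fg_0$ is some $\mathfrak{su}(k,1)$. In that case, which we call Hermitian, $z$ is central in $\fh_0$ and lies in this factor. The roots in $\fm_0$ then have absolute value at most $(k+1)\gamma/k$ on $z$, by the Milnor--Wood inequality. Note that $\psi(s_0)$ is the sum of the positive eigenvalues of $s_0$ on $\fh$ less the corresponding sum on $\fm$. We check below that $\psi(s_0)\geq0$.

Suppose $\Phi_0=0$ and take $R=\fm_+$. The $H^\C$-orbit of $\Phi$ generically has dimension $\dim\fm-1$, so the cokernel of $\fp\to R\otimes K$ has rank $r\leq\dim\fm_+-\dim\fm+1+\dim\fh_+$. By Serre duality $h$ counts the sections of a rank $r$ subsheaf of $R^*$. Every subsheaf of $R^*$ has non-positive degree, so these sections generate a trivial bundle and $h\leq r\leq r\gamma$. Thus \eqref{eq:count} is at least
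\[
(2\dim\fm-2\dim\fm_+-4)\gamma+D\geq(\dim N-4)\gamma\geq\kappa.
\]

Suppose $\Phi_0\neq0$. A holomorphic section of $E_0(\fm)$ which has non-positive $s$-weight and commutes with $\Phi_0$ must lie in a summand of slope zero, and it is parallel. So it also commutes with $\Phi_0^*$. In rank one nothing in $\fm$ but zero commutes with two independent real vectors, so the section vanishes. By Serre duality the graded deformation complexes of non-negative weight are therefore unobstructed. It follows that the stack of $(E_0,\Phi_0)$ is smooth of dimension $\gamma\dim\fg_0$ at our point, and that the stack of filtered objects is smooth over it, of relative dimension $\gamma\dim\fg_+-D$. Let $e\geq0$ be the local codimension of the condition $q(\Phi_0)=0$. Since $q(\Phi)=q(\Phi_0)$, our family has codimension in $\fX$ at least
\begin{equation}\label{eq:HN}
(\dim\fg_+-3)\gamma+\psi(s_0)+\psi(z)+e.
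\end{equation}

\smallskip\noindent
(i) Let $N=\HH^n$. The roots in $\fh$ are $\pm e_i\pm e_j$, $\pm2e_i$ and $\pm2e_0$, and those in $\fm$ are $\pm e_i\pm e_0$, for $1\leq i,j\leq n$, $i\neq j$. Since $\Phi$ generically has rank two, $e_1\geq e_0$ on $s$, hence on $s_0$. Evaluating on $s_0$,
\[
\psi(s_0)=2e_0+\sum_{i=1}^n2(n-i+1)e_i-\sum_{i=1}^n2\max(e_i,e_0)\geq0.
\]
Every proper parabolic subalgebra of $\fg$ has $\dim\fg_+\geq2n+1$, which settles the non-Hermitian case.

In the Hermitian case $e_0(s)>0$, and $e_i(s)=e_0(s)$ for exactly $k$ indices $i=j+1,\ldots,j+k$. We have $e_0(z)=y$ and $e_i(z)=-y/k$ for these indices, where $|y|\leq\gamma$. Summing over the roots gives $\psi(z)=-2(2(n-j)-k-1)y$. Also $\fg_0\subset\mathfrak{gl}_{k+1}\oplus\mathfrak{sp}_{2n-2k}$. So \eqref{eq:HN} is at least
\[
\bigl(\tfrac12(k+1)(k+2)+2(k+1)(n-k)-3\bigr)\gamma-2(2n-k-1)|y|+e.
\]
If $k=1$ then $\fm_0$ is a sum of line bundles of degrees $\pm2|y|$, and $\Phi_0$ lies in the negative one. Hence $e=\gamma+2|y|$ and the bound is $4(n-1)(\gamma-|y|)+\gamma+2|y|\geq3\gamma$. If $k\geq2$ the bound is at least $\bigl(\frac12k(k-1)+2(k-1)(n-k)\bigr)\gamma+e$, which is at least $3\gamma$ for $n\geq3$. For $n=k=2$ it is $\gamma+e$, and here $e\geq2\gamma$. Indeed, the null fields with neither component zero have codimension $3\gamma$, by the count \eqref{eq:A} with $n=2$. Those which lie in one rank two summand $R$ of $\fm_0$ have codimension $2\gamma-\deg R$, and $\deg R\leq0$ by semistability.

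\smallskip\noindent
(ii) Let $N=\OH^2$. The positive roots of $\fh=\mathfrak{so}_9$ sum to $(7,5,3,1)$, and the roots in $\fm$ are $\frac12(\pm1,\pm1,\pm1,\pm1)$. On a dominant element $(x_1,x_2,x_3,x_4)$ the positive values of the latter sum to at most $4(x_1+x_2+x_3)$, so $\psi(s_0)\geq0$. Every proper parabolic subalgebra of $\mathfrak f_4$ has $\dim\fg_+\geq15$, so it is enough to show $|\psi(z)|\leq4\gamma$.

Write $s=(x_1,x_2,x_3,x_4)$. If $x_1=x_2$ and $x_3=x_4$ then the noncompact factor of $\fg_0$ has two root lengths and is not Hermitian. Otherwise the only roots in $\fm$ which can vanish on $s$ are $\pm\beta_1$ and $\pm\beta_2$, where $\beta_1=\frac12(1,-1,-1,-1)$ and $\beta_2=\frac12(1,-1,-1,1)$. Put $\omega=(7,5,3,1)-(4,0,0,0)$. The three possibilities are as follows, where $\psi$ is given modulo roots of $\fh_0$, which vanish on $z$.
\[
\begin{array}{l|l|l|l|l}
\text{zero on }s&\psi&z&\text{bound on }|t|&\psi(z)\\ \hline
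\beta_1&\omega+\beta_1&t\beta_1&2\gamma&-2t\\
\beta_2&\omega+2\beta_1+\beta_2&t\beta_2&2\gamma&0\\
\beta_1,\beta_2&\omega+\beta_1+\beta_2&\frac23t(\beta_1+\beta_2)&\frac32\gamma&-\frac43t
\end{array}
\]
In each case $|\psi(z)|\leq4\gamma$.
\end{proof}

\section{The neighbourhood of $\caW$.}

Let $\caH$ be the complex manifold of all irreducible $(c,E,\Phi)$ for which $\Phi$ has no zeroes. Then $\caM$ is the zero set of the section $q(\Phi)$ of the bundle $Y_1$ with fibre $H^0(K^2)$, and this section is transverse along $\caV$.

At a point of $\caW$ the field $\Phi$ lies in a single orbit, so the kernel $\fk$ and the cokernel $\tilde\nu\otimes K$ of $\ad\Phi:\fh\to\fm\otimes K$ are vector bundles. Hence $\caW$ is a submanifold of $\caH$, with tangent space $H^1(\fk)$ along the fibre over $c$ and normal bundle $Y_0$ with fibre $H^0(\tilde\nu\otimes K)$. The space $H^1(\tilde\nu\otimes K)$ is the obstruction space of $(E,\Phi)$, which vanishes by irreducibility. There is an exact sequence
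\[
0\to\nu\to\tilde\nu\to K\to0,
\]
in which $\nu$ comes from the normal bundle of $Q'$ in $Q$. It shows that the normal derivative $\delta:Y_0\to Y_1$ of $q(\Phi)$ has kernel $H^0(\nu\otimes K)$ and cokernel $H^1(\nu\otimes K)$.

Let $\chi=\chi(\nu\otimes K)$ be the index of $\delta$. We compute it in each case.

For $\CH^n$, stability shows that $\caW$ is empty if $\tau=0$. By duality we may assume $\tau>0$, and then $\Phi_2=0$ on $\caW$. So $\nu=(V/K^{-1})^*$ and
\begin{equation}\label{eq:chi}
\chi=(n-3)\gamma-(n+1)\mu\geq1.
\end{equation}
For $\HH^n$ the field $\Phi$ spans a line $l_1\otimes l_2\subset\C^{2n}\otimes\C^2$, and $\nu=(l_1^\perp/l_1)\otimes l_2^{-1}$. Stability gives $\deg l_2<0$ (this degree may be a half-integer), so $\chi>(2n-2)\gamma$.

For $\OH^2$ a pure spinor determines a filtration of $\fm$ with quotients of ranks $1,4,6,4,1$. Their slopes are in arithmetic progression from $-2\gamma$ to $2\gamma$, and $\nu$ is the fourth quotient. So $\chi=8\gamma$.

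Write $S(\ker\delta)$ for the space of unit vectors in the kernels of $\delta$. The cohomology of a map, such as $S(\ker\delta)\to\caW$, will be written as that of a pair.

\begin{lem}\label{lem:link}
The inclusion $\caV\to\caM$ is $(2\min\chi-1)$-connected, and for any local coefficients on $\caM$
\[
H^*(\caM,\caV)\simeq H^*(\caW,S(\ker\delta)).
\]
\end{lem}

\begin{proof}
The stabiliser of a point of $Q'$ acts on the fibre of $\nu$ through a group containing $GL_{n-1}$, $Sp_{2n-2}$ or $SL_4$ respectively, so it is transitive on non-zero vectors. Thus for $0\neq v\in H^0(\nu\otimes K)$ the map $\fk\to\nu\otimes K$, $a\mapsto a\cdot v$, is generically onto, and therefore onto on $H^1$. This map on $H^1$ is the derivative of $\delta v$ along $\caW$, modulo the image of $\delta$. Hence $S(\ker\delta)$ is cut out transversely in the sphere bundle of $Y_0$.

Now take the real oriented blow-up of $\caH$ along $\caW$, with radial function $r$. The section $q(\Phi)/r$ extends smoothly to the boundary, where it equals $\delta$. So its zero set is a manifold with interior $\caV$ and boundary $S(\ker\delta)$. By the collar theorem, $\caM$ is obtained from this manifold by attaching the mapping cylinder of $S(\ker\delta)\to\caW$. This map is proper, and its fibres are spheres of dimension at least $2\chi-1$. By Smale's Vietoris theorem \cite{Sma}, a proper surjection of manifolds with locally contractible $(k-1)$-connected fibres is $k$-connected. Both assertions follow.
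\end{proof}

This is enough for $\HH^n$ and $\OH^2$. For $\CH^n$ the index $\chi$ can be much smaller than $\kappa$, and we gain the difference by exchanging kernel and cokernel. The next lemma is an elementary form of linear duality.

\begin{lem}\label{lem:dual}
For any local coefficients on $\caW$,
\[
H^j(\caW,S(\ker\delta))\simeq H^{j-2\chi}(\caW,S(\ker\delta^*)).
\]
\end{lem}

\begin{proof}
For a positive continuous function $\epsilon$ on $\caW$ let $O_\epsilon\subset Y_0\oplus Y_1$ be the set on which
\[
2\operatorname{Re}\langle\delta v,w\rangle-\epsilon(|v|^2+|w|^2)
=\epsilon^{-1}\bigl(|\delta v|^2-\epsilon^2|v|^2\bigr)-\epsilon|w'|^2,\qquad w'=w-\epsilon^{-1}\delta v,
\]
is negative. Scaling $w'$ shows that $O_\epsilon$ is weakly equivalent to $\{|\delta v|<\epsilon|v|\}\cup\{w'\neq0\}$. Writing $r_i$ for the rank of $Y_i$, the Thom isomorphism gives
\[
H^{j+2r_1}(Y_0\oplus Y_1,O_\epsilon)\simeq H^j(Y_0,\{|\delta v|<\epsilon|v|\}).
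\]
Both open sets shrink with $\epsilon$, and linear interpolation of $\epsilon$ shows that these isomorphisms commute with restriction. On the sphere bundle of $Y_0$ the sets $\{|\delta v|<\epsilon\}$ are cofinal among neighbourhoods of $S(\ker\delta)$. So the direct limit of the right hand side is $H^j(\caW,S(\ker\delta))$.

The definition of $O_\epsilon$ is symmetric in $\delta$ and $\delta^*$. Hence the same limit is $H^{j+2r_1-2r_0}(\caW,S(\ker\delta^*))$, and $r_0-r_1=\chi$. There is no distinction here between \v Cech and singular cohomology, since the argument of Lemma \ref{lem:link} shows that $S(\ker\delta^*)$ is also a manifold.
\end{proof}

\begin{lem}\label{lem:hol}
Let $N=\CH^n$ and $\tau>0$. Set $m=\lceil n\gamma-\tau/2\rceil$ if $n\geq4$ and $m=\lceil2\gamma-\tau/2\rceil$ if $n=3$. Then $H^j(\caM,\caV)=0$ for $j\leq2m-2$, with any local coefficients.
\end{lem}

\begin{proof}
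Let $\fW$ be the stack of all $(c,V,\Phi_1)$ of the given degree with $\Phi_1$ nowhere zero. Let $\fD$ be the stack of these together with a non-zero section $\sigma$ of $V/K^{-1}$. Both are smooth. The choice of extension is contractible, so $\fD\to\fW$ is a weak equivalence by Remark \ref{rem:pairs}. The open subsets on which $(V,\Phi_1,0)$ is stable are $\caW$ and, by Serre duality, a space which retracts onto $S(\ker\delta^*)$. We claim that both have complement of codimension at least
\[
\lambda=\min(3,n-1)\gamma+(n+2)\mu.
\]
Given this, Lemma \ref{lem:gp} shows that $H^j(\caW,S(\ker\delta^*))=0$ for $j\leq2\lceil\lambda\rceil-2$. Since $\chi+\lceil\lambda\rceil=m$ by \eqref{eq:chi}, the result follows from Lemmas \ref{lem:link} and \ref{lem:dual}.

To prove the claim fix $c$. Pulling back by $\sigma$ describes a point of $\fD$ by an extension $0\to K^{-1}\to F\to1\to0$, with class $\xi\in H^1(K^{-1})\simeq\C^{3\gamma}$, and a generically injective map $\phi:F\to V$. If stability fails there is a subbundle $U\subset V$ of rank $1\leq k\leq n-1$ and degree $u$ of one of two types. Either $K^{-1}\not\subset U$ and $u\geq k\mu$, or $K^{-1}\subset U$ and $u\geq(k+1)\mu$. In the second case $k\geq2$, since $-\gamma<\mu<0$.

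Let $F'=\phi^{-1}(U)$. Generically, every map $F\to V$ taking $F'$ to $U$ is the composite of $\phi$ with an endomorphism of $V$ preserving $U$. So for fixed $(\xi,F')$ the data $(U\subset V,\phi)$ are unobstructed. Counting as in \eqref{eq:count}, the codimension is at least
\[
k(n-k)\gamma+nu-k\deg V+\chi(\Hom(F',V/U))+3\gamma-\dim\{(\xi,F')\}.
\]
The last two terms cancel when $F'$ is $0$, $K^{-1}$ or $F$. Otherwise $F'$ is a lift of $\caO(-D)\subset1$ for an effective divisor $D$, of degree $l$ say. The pairs $(\xi,F')$ are then parametrised by $D$ and an element of $\operatorname{Ext}^1(\caO_D,K^{-1})$, so they have dimension $2l$. There are five cases.
\begin{enumerate}
\item If $F'=0$ the bound is at least $k(n-k)\gamma-k\mu\geq(n-1)\gamma$.
\item If $F'=K^{-1}$ it is at least $(n-k)((k+1)\gamma+2\mu)\geq3\gamma+2\mu$.
\item If $F'\simeq\caO(-D)$ and $k=n-1$, the last three terms sum to $\deg(V/U)-\deg(F/F')\geq0$, and we have the bound in (1).
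\item If $F'\simeq\caO(-D)$ and $k\leq n-2$, the coefficient of $l$ is $n-k-2\geq0$. The bound is at least $((k-1)(n-k)+3)\gamma+(n+1-2k)\mu\geq3\gamma+(n-1)\mu$.
\item If $F'=F$ it is at least $(n-k)(k\gamma+3\mu)$, which is concave in $k$. At $k=n-1$ this is at least $\lambda$. At $k=2$, for $n\geq4$, it equals $\lambda+(2n-7)\gamma+(2n-8)\mu\geq\lambda$.
\end{enumerate}
This proves the claim for $\fD$. For $\fW$ we make the same count with $K^{-1}$ in place of $F$, and only (1) and (2) occur.
\end{proof}

\section{Homotopy groups of $\caM(\Sigma,N)$.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:h} and \ref{prop:codim} and Lemma \ref{lem:gp}, the composite $\caV\to\caM\to\caI$ is $(2\kappa-1)$-connected. So $\Theta$ is $(2\kappa-1)$-connected provided $\caV\to\caM$ is $(2\kappa-2)$-connected. For $\RH^n$ we have $\caV=\caM$. For $\HH^n$ and $\OH^2$ we have $\chi\geq\kappa$, and Lemma \ref{lem:link} applies.

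For $\CH^n$ we may assume $\tau>0$. Lemma \ref{lem:link} shows that $\caV\to\caM$ is $1$-connected, which is enough if $\kappa=1$. If $\kappa\geq2$ then $\pi_1\caV\to\pi_1\caI$ is injective, so $\pi_1\caV\simeq\pi_1\caM$. Since $m\geq\kappa$, Lemma \ref{lem:hol} and the relative Hurewicz theorem show that $\caV\to\caM$ is $(2\kappa-2)$-connected.

We turn to optimality. In each of the cases listed $H^{2\kappa}(\caM,\caV;\Z)=0$. Indeed, $\caW$ is empty for $\RH^n$ and for $\tau=0$, while $\chi>\kappa$ for $\HH^n$ with $n\geq3$, and $m>\kappa$ for $\CH^n$ with $|\tau|\geq2$. So $H^{2\kappa}(\caI,\caM)$ maps onto $H^{2\kappa}(\caI,\caV)\simeq H^{2\kappa}(\fX,\caV)$. By Lemma \ref{lem:gp} it suffices to find a family of non-stable points in $\fX$ of codimension at most $\kappa$. Note that a family with $h=0$ has codimension exactly \eqref{eq:count} as soon as one of its Higgs bundles has only finitely many reductions of the given type.

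For $\CH^n$ we may take $\mu=|\tau|/2$, an integer. The family \eqref{eq:A} with $k=n-1$ and $u=(n-1)\mu$ is non-empty. It contains $V=K^{-1}\oplus V'\oplus K(-D)$, with $\deg D=2\gamma-2\mu$ and $V'$ any bundle of the appropriate rank and degree. Here $U=\ker\Phi_2$ is unique, so the codimension is $(n-2)(2\gamma-|\tau|)$. If $n\gamma-|\tau|$ is smaller than this then $n\geq5$, and we use \eqref{eq:B} with $k=1$, $u=\mu$ and $\ell=-2\gamma$. Take $V=U\oplus V'$, where $(V',\Phi)$ is a point of $\caV$ for $\CH^{n-1}$ with the same $\mu$ and with $\Phi_1$ nowhere zero. Such points exist, because $\caV$ is dense in $\fX$ by Proposition \ref{prop:codim}. As $V'\oplus1$ is stable, $U$ is the only line subbundle of $\ker\Phi_2$ of degree $\mu$. So the codimension is $n\gamma-|\tau|$.

For $\RH^n$ with $n\geq7$ use \eqref{eq:RB} with $k=1$, $u=0$ and $\ell=-2\gamma$. Take $U\oplus V'\oplus U^*$, where $U\not\simeq U^*$ and $(V',\Phi)\in\caM(\Sigma,\RH^{n-2})$. The only reductions of this type are $U$ and $U^*$, so the codimension is $(n-1)\gamma$.

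In the remaining cases each point of $\fX$ determines an $SO_3$-bundle. For $\RH^5$ this is $\Phi^\perp/K^{-1}$, for $\RH^6$ it is $\Lambda^2_+(\Phi^\perp/K^{-1})$, and for $\HH^n$ it is the adjoint bundle of the factor $Sp_2$. Suppose it has an isotropic line subbundle of degree $2\gamma$. In the real cases this gives an isotropic subbundle of $\Phi^\perp$ of degree zero. For $\HH^n$ it gives a line $J\subset\C^2$ of degree $\gamma$. The image of $J\otimes K^{-1}$ under $\Phi$ generates a line $I\subset\C^{2n}$ of degree at least $-\gamma$, and $I\oplus J$ is isotropic and $\Phi$-invariant. So in each case stability fails.

Such $SO_3$-bundles form a smooth Harder--Narasimhan stratum of codimension $3\gamma$ \cite{AtiB}. Its preimage in $\fX$ therefore has codimension at most $3\gamma$ if it is non-empty. Points of the preimage are given by $K^{-1}\oplus V'\oplus K$ in the real cases, for a suitable orthogonal bundle $V'$. For $\HH^n$ they are given by the pair of symplectic bundles $(V'\otimes K^{-1})\oplus1^{2n-4}\oplus(V'\otimes K)$ and $V'=J\oplus J^{-1}$.
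\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pi1}]
The space $\caI$ fibres over $\Map(\Sigma,BH)$. The fibre $\caF$ is $(\dim N-5)$-connected, because $Q$ is $(\dim N-3)$-connected. The components of the base are indexed by $\pi_1H=\pi_1G$, and each has fundamental group $H^1(\Sigma,\pi_1G)$ since $\pi_2H=0$. This computes $\pi_0\caI$, and $\pi_1\caI$ for $\dim N\geq6$. For $\RH^5$, and for the last assertion, use $\caI\simeq\Map(\Sigma,BSO(n-2))$. Finally, $\kappa\geq2$ outside the stated exception.
\end{proof}

\section{The components of $\caM(\Sigma,\CH^2)$.}

For $\CH^2$ the submanifold $Q'$ is a divisor, so Proposition \ref{prop:h} does not apply. Instead, each point of $Q$ determines a line in $\C^2$, namely the image of $\Phi_1$ or the kernel of $\Phi_2$. So a formal immersion determines a line subbundle $L\subset V$. Up to a contractible choice, it is the same as a pair of smooth sections of $L_1=L\otimes K$ and $L_2=(V/L)^*\otimes K$ with no common zero. In particular the components of $\caI$ are indexed by the degrees $(d_1,d_2)\in\Z^2$ of these bundles.

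On the other side, $\caV(d_1,d_2)$ is a vector bundle over the family, parametrised by $\caT_g$, of pairs of disjoint effective divisors of degrees $d_1$ and $d_2$ \cite[\S5]{McI}. This family is topologically trivial, so for part (1) we may fix $c$.

\begin{proof}[Proof of Theorem \ref{thm:CH2}(1)]
Set $d=\min(d_1,d_2)$. For compact $C\subset\Sigma$ let $X(C)\subset S^{d_1}\Sigma\times S^{d_2}\Sigma$ consist of the pairs of divisors with no common point in $C$. Let $\Gamma(C)$ be the homotopy quotient, by the gauge groups of $L_1$ and $L_2$, of the space of pairs of smooth sections with no common zero in $C$. Regarding a divisor as a gauge orbit of holomorphic structures with a non-zero section gives maps $X(C)\to\Gamma(C)$, natural in $C$. For $C=\Sigma$ this is $\Theta$. Both $X$ and $\Gamma$ take inclusions which are isotopy equivalences to weak equivalences.

Let $C$ be a compact subsurface, and let $J_1,\ldots,J_k\subset\Sigma$ be disjoint handles attached to $C$, of indices $q_i\leq2$. Let $R(C;J_1,\ldots,J_k)$ be the mapping cone of the map of relative chains
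\begin{equation}\label{eq:chains}
C_*\Bigl(X(C),\bigcup_iX(C\cup J_i)\Bigr)\to C_*\Bigl(\Gamma(C),\bigcup_i\Gamma(C\cup J_i)\Bigr).
\end{equation}
We claim that it has no homology in degrees up to $p=d+\sum(3-q_i)$. The theorem is the case $C=\Sigma$, $k=0$. Mayer--Vietoris gives exact triangles
\begin{equation}\label{eq:triangle}
R(C\cup J_k;J_1,\ldots,J_{k-1})\to R(C;J_1,\ldots,J_{k-1})\to R(C;J_1,\ldots,J_k).
\end{equation}
Each handle may be shrunk to its core. Having a common zero on every core is a condition of codimension $\sum(4-q_i)$, so both sides of \eqref{eq:chains} are acyclic below that degree. This proves the claim for $k>d$. We continue by downward induction on $k$ and, for fixed $k$, by induction on $\sum q_i$.

Suppose all $q_i=0$. Build $C$ from the empty set by attaching handles. By \eqref{eq:triangle} and the claim for $k+1$, it suffices to treat $C=\emptyset$. Shrink each $J_i$ to a point. By the Thom isomorphism, \eqref{eq:chains} is then the shift by $4k$ of the map on chains from $S^{d_1-k}\Sigma\times S^{d_2-k}\Sigma$ to the classifying space of the two gauge groups. That space is $S^\infty\Sigma\times S^\infty\Sigma$ by the Dold--Thom theorem. Since $S^j\Sigma$ is an ample divisor in $S^{j+1}\Sigma$, the Lefschetz theorem shows that the cone is acyclic in degrees up to $d-k+4k=p$.

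Suppose instead that $q_k>0$, and omit $J_1,\ldots,J_{k-1}$ from the notation. Cut $J_k$ across the middle, into a handle $J^0$ of index $q_k-1$ and two handles $J',J''$ of index $q_k$ attached to $C\cup J^0$. Both $C\cup J^0\cup J'$ and $C\cup J^0\cup J''$ are isotopy equivalent to $C$. Therefore in the triangle
\[
R(C\cup J^0\cup J'';J')\to R(C\cup J^0;J')\to R(C\cup J^0;J',J'')
\]
the first term is equivalent to $R(C;J_k)$, and the second is $R(C;J^0)$ shifted down by one degree. By induction the second is acyclic up to degree $p$ and the third up to degree $p+1$. So the first is acyclic up to degree $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH2}(2)]
A point of $\caV(0,d)\cup\caW_{2d/3}$ consists of $c$, an extension
\[
0\to K^{-1}\to V\to L\to0
\]
in which the normal bundle $L$ has degree $2\gamma-d$, and a map $\Phi_2:L\to K$. If $\Phi_2\neq0$ every extension class $\xi$ gives a stable Higgs bundle. If $\Phi_2=0$ we must exclude those $\xi$ for which some $L(-D)$ with $\deg D\leq2\gamma-2d/3$ lifts to $V$. These form a closed cone of dimension at most $4\gamma-4d/3$ in $H^1(K^{-1}L^{-1})\simeq\C^{5\gamma-d}$. Its codimension exceeds $\gamma$, so it is at least $g$.

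Let $T$ be the open subset of the component on which $\xi$ lies outside this cone. Then $T\cap\caV(0,d)\to\caV(0,d)$ is $(2g-1)$-connected. Since $T$ and $\caV(0,d)$ form an open cover of the component, the inclusion of $T$ is $(2g-1)$-connected as well. Scaling $\Phi_2$ retracts $T$ onto $\caW_{2d/3}$. The latter is the complement of a closed substack of codimension at least $g$ in a vector bundle over the stack of pairs $(c,L)$. That stack has the homotopy type of a component of $\Map(\Sigma,BU(1))$, and Lemma \ref{lem:gp} completes the proof.
\end{proof}

\end{document}
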